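# A direct energy proof for the nonlocal Kuznetsov and Blackstock equations, and a boundary obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaltenbacher, Meliani, and Nikolić stated that the Dirichlet problems for the Kuznetsov and Blackstock equations with memory are well-posed uniformly in the memory kernel, with solutions depending continuously on the kernel. We show that the existence statement is false whenever the coefficient $\ell$ of the gradient nonlinearity is a nonzero constant. Allowing $\ell$ to depend on position, we prove that the solutions described there exist for all the stated data exactly when $\ell$ vanishes on the boundary. On the torus they exist for every $\ell$. The proof treats both equations at once and rests on one energy inequality, used twice.

## 1. Introduction

Sound of finite amplitude in a medium with memory is modeled by the Kuznetsov equation
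$$(1+2k\psi_t)\psi_{tt}-c^2\Delta\psi-\mathfrak K*\Delta\psi_t+2\ell\,\nabla\psi\cdot\nabla\psi_t=0 \tag{1.1}$$
or by the Blackstock equation
$$\psi_{tt}-c^2(1-2k\psi_t)\Delta\psi-\mathfrak K*\Delta\psi_t+2\ell\,\nabla\psi\cdot\nabla\psi_t=0. \tag{1.2}$$
Here $c>0$, $k\in\mathbb R$, and $*$ is convolution over $(0,t)$. In applications the kernel $\mathfrak K$ depends on a small parameter, so one wants a time of existence and bounds that do not depend on $\mathfrak K$.

### State of the art

Kaltenbacher, Meliani, and Nikolić [4, Theorems 3.1 and 4.1] state such uniform well-posedness for every $\ell\in\mathbb R$. They take homogeneous Dirichlet conditions and $H^4$ data that vanish on the boundary together with their Laplacians. Continuity in the kernel is [4, Theorems 3.2 and 4.2]. For each equation, their argument develops a linear existence theory and a separate lower-order estimate, and then applies a fixed-point theorem. It builds on [5] and on the strongly damped case [6]. Lehner and Meliani [7] have since treated a related first-order system, also by linearization. We know of no other proof of the theorems of [4].

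We borrow several ideas.

- Testing the time-differentiated equation with $\Delta^2\psi_{tt}$ comes from [4, 6].
- The roles of the kernel assumptions, and the way the difference of two kernels is estimated, come from [4].
- Applying Galerkin's method directly to the nonlinear problem is classical. Meliani and Said-Houari [8] did so for a third-order acoustic equation with memory.
- The obstruction in Section 4 is a corner compatibility condition of the kind familiar from [1, 9].

### Main results

**Theorems 3.1 and 4.1 of [4] are false as stated for $\ell\neq0$, so they cannot be proved at full strength.** Take $\Omega=(0,\pi)$ and $\psi_0=\psi_1=\sigma\sin x$, with $\sigma\ne0$ arbitrarily small. In the solution spaces of [4], the functions $\psi_{tt}$, $\psi_{xx}$, and $\psi_{xxt}$ vanish at $x=0$. Either equation then forces $\ell\psi_x\psi_{xt}=0$ at $x=0$. But this quantity is continuous in $t$ and equals $\ell\sigma^2$ at $t=0$.

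We therefore allow $\ell\in H^3(\Omega)$ and determine when the statement holds.

- If $\ell=0$ on $\partial\Omega$, all four theorems of [4] hold with the same kernels, data, and solution spaces (Theorem 3.2 and Corollary 3.4). This includes $\ell\equiv0$ on bounded domains and every constant $\ell$ on the torus. For the kernel $\varepsilon\delta_0$, the estimate in [4] needs one more term (Remark 4.2).
- If $\ell\not\equiv0$ on $\partial\Omega$, existence fails for every kernel and on every time interval, even in a larger solution space (Proposition 4.1).
- For every $\ell$, regular solutions depend continuously on the kernel whenever they exist with uniform bounds (Theorem 3.3).

The proof keeps the gradient nonlinearity throughout. It needs no linear existence theory, no fixed-point argument for the PDE, no lower-order a priori bound, and no separate treatment of (1.2).

### Organization of the paper

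Section 2 puts both equations in one form and lists the assumptions on the kernel. Section 3 proves the positive results, and Section 4 proves the obstruction.

### Notational conventions

Let $\Omega$ be a bounded $C^4$ domain in $\mathbb R^n$ or the flat torus $\mathbb T^n$, with $n\le3$. On the torus, all boundary conditions are void. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$, and $L^p_tZ$ for $L^p(0,t;Z)$.

Let $(e_j)$ be an orthonormal basis of Dirichlet (or periodic) eigenfunctions of $-\Delta$, with eigenvalues $\lambda_j$. Set
$$\Lambda=1-\Delta,\qquad \|v\|_s^2=\sum_j(1+\lambda_j)^s(v,e_j)^2,\qquad V^s=\{v\in L^2:\|v\|_s<\infty\}.$$
By elliptic regularity [2, §6.3],
$$V^1=H_0^1,\qquad V^2=H^2\cap H^1_0,\qquad V^s=\{v\in H^s: v=\Delta v=0\text{ on }\partial\Omega\}\quad(s=3,4),$$
and on these spaces $\|\cdot\|_s$ is equivalent to the $H^s$ norm. Thus $V^2,V^3,V^4$ are the spaces $H^s_\diamondsuit(\Omega)$ of [4].

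The constant hidden in $\lesssim$ depends only on $\Omega$, $c$, $\|\ell\|_{H^3}$, and the constants $k_1,k_2,C_1,C_2,\kappa$ of Section 2. We call such constants *structural*.

The embeddings $H^1\hookrightarrow L^4$ and $H^2\hookrightarrow L^\infty$ give
$$\|fg\|_{H^j}\lesssim\|f\|_{H^2}\|g\|_{H^j}\quad(j=0,1,2),\qquad \|fg\|_{H^3}\lesssim\|f\|_{H^3}\|g\|_{H^3}. \tag{1.3}$$
For the commutator $[\Lambda,f]g=\Lambda(fg)-f\Lambda g$, they give
$$\|[\Lambda,f]g\|=\|2\nabla f\cdot\nabla g+g\Delta f\|\lesssim\|f\|_{H^3}\|g\|_{H^1}. \tag{1.4}$$

## 2. The model and the class of kernels

### Unifying the two equations

Given $\psi$, define
$$\mathfrak m=1+2k_1\psi_t,\qquad \mathfrak n=1-2k_2\psi_t,\qquad \mathbf b=2\ell\nabla\psi,$$
$$\mathcal L_\psi v=\mathfrak m v_{tt}-c^2\mathfrak n\Delta v-\mathfrak K*\Delta v_t+\mathbf b\cdot\nabla v_t .$$
We study the problem
$$\mathcal L_\psi\psi=0\ \text{ in }\Omega\times(0,T),\qquad \psi|_{\partial\Omega}=0,\qquad (\psi,\psi_t)|_{t=0}=(\psi_0,\psi_1). \tag{2.1}$$
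The choice $(k_1,k_2)=(k,0)$ gives (1.1), and $(k_1,k_2)=(0,k)$ gives (1.2). We use the spaces
$$\mathcal X=W^{2,\infty}(0,T;V^2)\cap W^{1,\infty}(0,T;V^3)\cap L^2(0,T;V^4),$$
$$\mathcal Y=W^{2,\infty}(0,T;V^2)\cap W^{1,\infty}(0,T;H^3)\cap L^2(0,T;H^4).$$
The solution space of [4] is $\mathcal X$ for (1.2) and $\mathcal X\cap W^{3,1}(0,T;V^1)$ for (1.1). The larger space $\mathcal Y$ places no boundary condition on $\Delta\psi$.

### Assumptions on the memory kernel

Fix $T_0,C_1,C_2>0$ and $\kappa\ge0$, **with $\kappa>0$ if $k_1\neq0$**. A kernel $\mathfrak K=a\delta_0+\mathfrak k$, with $a\ge0$ and $\mathfrak k\in L^1(0,T_0)$, is *admissible* if for all $t\le T_0$
$$\|\mathfrak K\|_{\mathcal M}:=a+\|\mathfrak k\|_{L^1(0,T_0)}\le C_1, \tag{A1}$$
$$\int_0^t(\mathfrak K*y_t,y)\,ds\ge-C_2\|y(0)\|^2\qquad\text{for } y\in W^{1,1}(0,t;L^2), \tag{A2}$$
$$\int_0^t(\mathfrak K*y,y)\,ds\ge\kappa\int_0^t\|\mathfrak K*y\|^2\,ds\qquad\text{for } y\in L^2(0,t;L^2). \tag{A3}$$
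These are the assumptions of [4], where $\kappa>0$ is required for (1.1) and $\kappa=0$ for (1.2). For $y\in W^{1,1}$ we have
$$(\mathfrak K*y)(0)=a\,y(0),\qquad (\mathfrak K*y)_t=\mathfrak K*y_t+\mathfrak k\,y(0). \tag{2.2}$$

## 3. Analysis of the nonlocal equations

Throughout this section, kernels are admissible and $T\le T_0$.

### 3.1. An energy inequality for the linear operator

Set
$$E[v]=\|v_t\|^2+\|v\|_1^2,\qquad h_\psi=1+\|\psi_{tt}\|_{H^2}+\|\psi_t\|_{H^3}+\|\psi\|_{H^4}.$$

**Lemma 3.1.** *Let $\psi\in\mathcal Y$ satisfy $\frac12\le\mathfrak m,\mathfrak n\le\frac32$, and let $v\in W^{2,1}(0,T;V^2)$. Then for $t\le T$,*
$$E[v](t)+\kappa\int_0^t\|\mathfrak K*\nabla v_t\|^2ds\lesssim E[v](0)+\int_0^t\Big(h_\psi E[v]+|(\mathcal L_\psi v,v_t)|\Big)ds .$$

*Proof.* The quantity $e=\frac12\int_\Omega(\mathfrak m v_t^2+c^2\mathfrak n|\nabla v|^2+v^2)\,dx$ is equivalent to $E[v]$. Since $v_t=0$ on $\partial\Omega$, integration by parts gives
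$$\begin{aligned}e'+(\mathfrak K*\nabla v_t,\nabla v_t)={}&(\mathcal L_\psi v,v_t)\\&+\int_\Omega\Big(\tfrac12(\mathfrak m_t+\nabla\!\cdot\mathbf b)v_t^2+\tfrac{c^2}2\mathfrak n_t|\nabla v|^2+(v-c^2\nabla\mathfrak n\cdot\nabla v)v_t\Big)dx .\end{aligned}$$
The $L^\infty$ norms of $\mathfrak m_t$, $\mathfrak n_t$, $\nabla\mathfrak n$, and $\nabla\!\cdot\mathbf b$ are $\lesssim h_\psi$. Hence the last integral is $\lesssim h_\psi E[v]$. Integrate in time and apply (A3) to each component of $\nabla v_t$. ∎

### 3.2. Uniform well-posedness

**Theorem 3.2.** *Let $\ell=0$ on $\partial\Omega$. There are structural constants $\delta,C>0$ with the following property. Suppose that $\psi_0,\psi_1\in V^4$ and $\|\psi_1\|_3\le\delta$, and put*
$$D=\|\psi_0\|_4+\|\psi_1\|_3+\|\mathfrak K\|_{\mathcal M}\|\psi_1\|_4 .$$
*If $0<T\le\min\{T_0,\,C^{-1}(1+D)^{-2}\}$, then (2.1) has exactly one solution $\psi\in\mathcal X$. It satisfies*
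$$\tfrac12\le\mathfrak m,\mathfrak n\le\tfrac32,\qquad\|\psi\|_{\mathcal X}\le CD .$$
*If $\kappa>0$, then also $\psi\in W^{3,1}(0,T;V^1)$ and*
$$\|\psi_{ttt}\|_{L^1_TV^1}+\|\mathfrak K*\Delta\psi_{tt}\|_{L^2_TV^1}\le CD. \tag{3.1}$$

#### Discussion of the statement

The datum $\psi_0$ need not be small. The smallness of $\|\psi_1\|_3$ follows by interpolation from the hypotheses of [4]; see Corollary 3.4. The assumption on $\ell$ has one role in the proof, which is to make the gradient terms vanish on $\partial\Omega$.

*Proof.* Uniqueness follows from Theorem 3.3 below, whose proof uses only Lemma 3.1. We prove existence. The number $\delta\in(0,1]$ is fixed at the end of Step 4, and hidden constants do not depend on it.

**Step 1: Galerkin approximation.** Let $P$ be the orthogonal projection onto $W_N=\operatorname{span}\{e_1,\dots,e_N\}$. It commutes with $\Delta$ and has norm one on each $V^s$. We seek $\psi=\psi^N$ with values in $W_N$ such that
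$$P\mathcal L_\psi\psi=0,\qquad(\psi,\psi_t)|_{t=0}=(P\psi_0,P\psi_1). \tag{3.2}$$
Let $U=\{w\in W_N:\|w\|_2<3\delta\}$. By (1.3), for small $\delta$ the condition $\psi_t\in U$ implies $\frac12\le\mathfrak m,\mathfrak n\le\frac32$. It also implies $\|P((\mathfrak m-1)y)\|_j\le\frac12\|y\|_j$, and therefore
$$\|y\|_j\le2\|P(\mathfrak m y)\|_j\qquad(y\in W_N,\ j=1,2). \tag{3.3}$$

Thus (3.2) has the form $\psi_{tt}=F(\psi,\psi_t,\mathfrak K*\psi_t)$, with $F$ smooth on the finite-dimensional set $W_N\times U\times W_N$. Convolution with $\mathfrak K$ is causal and bounded on continuous functions. Picard iteration therefore gives a $C^2$ solution near $t=0$, and this solution continues as long as $(\psi,\psi_t)$ stays in a compact subset of $W_N\times U$. By (2.2), it is of class $W^{3,1}$.

Write $u=\psi_t$. Differentiating (3.2) in time gives
$$P(\mathcal L_\psi u+S)=\mathfrak k\,\Delta u(0),\qquad S=2k_1u_t^2+2c^2k_2u_t\Delta\psi+2\ell|\nabla u|^2. \tag{3.4}$$
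Each term of $\mathcal L_\psi\psi$, $\mathcal L_\psi u$, and $S$ belongs to $H^2$ and contains either a factor from $W_N$ or the factor $\ell$. **All these terms therefore belong to $V^2$.** We may estimate them in $\|\cdot\|_1$ and $\|\cdot\|_2$ by (1.3), and move $\Lambda$ onto them without boundary terms.

Define the continuous function
$$X(t)=\|\psi\|_{L^\infty_tV^3}+\|u\|_{L^\infty_tV^3}+\|u_t\|_{L^\infty_tV^2}+\|\psi\|_{L^2_tV^4}+\sqrt\kappa\,\|\mathfrak K*\Delta u_t\|_{L^2_tV^1}.$$
In Steps 2–4 we fix $t$, write $X=X(t)$, and assume
$$\sqrt t\,(1+X)\le\delta. \tag{3.5}$$
Our goal is to show $X\lesssim D$. Integration in time already gives, on $[0,t]$,
$$\|u\|_2\le\|\psi_1\|_2+tX\le2\delta,\qquad\|\psi\|_3\le\|\psi_0\|_3+tX\le D+\delta X. \tag{3.6}$$

**Step 2: Bounds from the equation.** At time zero, (3.2), (3.3), and (2.2) give
$$\|u_t(0)\|_2\lesssim\|\psi_0\|_4+a\|\psi_1\|_4+\|\psi_0\|_3\|\psi_1\|_3\lesssim D. \tag{3.7}$$
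Next, put $y=\Lambda\Delta\psi$. Applying $\Lambda$ to (3.2) yields
$$c^2y+\mathfrak K*y_t=\Lambda PG,\qquad G=\mathfrak m u_t+2c^2k_2u\Delta\psi+\mathbf b\cdot\nabla u .$$
By (1.3) and (3.6), $\|G\|_2\lesssim X+\delta\|\psi\|_4+X^2$. Hence $\|G\|_{L^2_tV^2}\lesssim\delta X$ by (3.5). Testing with $y$ and using (A2), we obtain
$$c^2\|y\|^2_{L^2_tL^2}\le C_2D^2+\|G\|_{L^2_tV^2}\|y\|_{L^2_tL^2}.$$
Since $\|\psi\|_4\le\|\psi\|_2+\|y\|$, it follows that
$$\|\psi\|_{L^2_tV^4}\lesssim D+\delta X. \tag{3.8}$$

**Step 3: The third time derivative.** By (1.3), $\|S\|_1+\|\mathbf b\cdot\nabla u_t\|_1\lesssim X^2$. Hence (3.3) and (3.4) give, almost everywhere in $(0,t)$,
$$\|u_{tt}\|_1\lesssim X+X^2+\|\mathfrak K*\Delta u_t\|_1+|\mathfrak k|\,\|\psi_1\|_3. \tag{3.9}$$
If $\kappa>0$, we integrate and use (3.5) and (A1) to find
$$\|u_{tt}\|_{L^1_tV^1}\lesssim\sqrt t\,X+\|\psi_1\|_3\le2\delta. \tag{3.10}$$
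If $\kappa=0$, then $k_1=0$. In both cases, $|k_1|\,\|u_{tt}\|_{L^1_tV^1}\lesssim\delta$.

**Step 4: The energy estimate.** Put $v=\Lambda u$ and test (3.4) with $\Lambda v_t\in W_N$. Since $\mathcal L_\psi u+S\in V^2$, we obtain $(\mathcal L_\psi v,v_t)=(R,v_t)$, where
$$R=\mathfrak k\,\Lambda\Delta u(0)-\Lambda S-2k_1[\Lambda,u]u_{tt}-2c^2k_2[\Lambda,u]\Delta u-\sum_{i=1}^n[\Lambda,b_i]\,\partial_iu_t .$$
By (1.3), $\|S\|_2\lesssim X(X+\|\psi\|_4)$ and $\|\mathbf b\|_{H^3}\lesssim\|\psi\|_4$. Applying (1.4) to the commutators gives
$$\|R\|\lesssim|\mathfrak k|\,\|\psi_1\|_4+X\big(X+\|\psi\|_4+|k_1|\,\|u_{tt}\|_1\big).$$
By (3.5) and Step 3,
$$\|R\|_{L^1_tL^2}\lesssim D+\delta X,\qquad\int_0^th_\psi\,ds\lesssim t+tX+\sqrt t\,X\lesssim\delta .$$
Moreover, $E[v]=\|u_t\|_2^2+\|u\|_3^2\le X^2$, and $E[v](0)\lesssim D^2$ by (3.7). Lemma 3.1 therefore yields
$$\sup_{[0,t]}E[v]+\kappa\|\mathfrak K*\nabla v_t\|^2_{L^2_tL^2}\lesssim D^2+DX+\delta X^2 .$$
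Since $\lambda_j^2(1+\lambda_j)\le\lambda_j(1+\lambda_j)^2$, we have $\|\mathfrak K*\Delta u_t\|_1\le\|\mathfrak K*\nabla v_t\|$. Together with (3.6) and (3.8), this gives
$$X^2\lesssim D^2+DX+\delta X^2 .$$
We now fix $\delta$ small enough to absorb the last term. Thus (3.5) implies $X(t)\le C_0D$, with $C_0$ structural.

**Step 5: Continuation and passage to the limit.** Let $T\le T_0$ satisfy $\sqrt T(1+C_0D)<\delta$. This follows from the condition on $T$ in the theorem once $C$ is large.

The function $\sqrt t\,(1+X(t))$ is continuous and vanishes at zero. By Step 4, it cannot take the value $\delta$ at a time $t\le T$. Hence (3.5), (3.6), and $X\le C_0D$ hold for as long as $\psi^N$ exists in $[0,T]$. In particular, $(\psi^N,\psi^N_t)$ stays in a compact subset of $W_N\times U$. So $\psi^N$ exists on all of $[0,T]$, and $X(T)\le C_0D$.

A subsequence converges weakly-$*$ in $\mathcal X$ to some $\psi$. The functions $\psi^N_t$ are bounded in $V^3$ and uniformly Lipschitz into $V^2$. By the Arzelà–Ascoli theorem, we may also assume convergence in $C^1([0,T];V^2)$. Then the coefficients $\mathfrak m,\mathfrak n$ converge uniformly, $\Delta\psi^N$ and $\nabla\psi^N\cdot\nabla\psi^N_t$ converge in $C([0,T];L^2)$, and $\psi^N_{tt}$ converges weakly. We can therefore pass to the limit in (3.2), and $\psi$ solves (2.1). The bounds on $\mathfrak m$, $\mathfrak n$, and the norms in $X(T)$ carry over to $\psi$.

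Finally, let $\kappa>0$ and put $\omega=1+|\mathfrak k|\in L^1(0,T)$. By (3.9), the sequence $\psi^N_{ttt}$ is bounded in the Hilbert space $L^2((0,T),\omega^{-1}dt;V^1)$. By the Cauchy–Schwarz inequality, this space embeds continuously in $L^1_TV^1$. A subsequence thus converges weakly in $L^1_TV^1$, and its limit is $\psi_{ttt}$. The first inequality in (3.10) and the bound on $X(T)$ give (3.1). ∎

### 3.3. Limiting behavior

As in [4], differences are measured in the energy norm
$$\|w\|_{\mathrm E}^2=\|w_t\|^2_{L^\infty_TL^2}+\|w\|^2_{L^\infty_TH^1}.$$
The next theorem holds for every $\ell\in H^3(\Omega)$.

**Theorem 3.3.** *Let $\psi,\phi\in\mathcal Y$ solve (2.1) with the same data and with kernels $\mathfrak K,\widetilde{\mathfrak K}$, respectively. Suppose that the coefficients of $\psi$ satisfy $\frac12\le\mathfrak m,\mathfrak n\le\frac32$. Then*
$$\|\psi-\phi\|_{\mathrm E}\le C'\,\|(\mathfrak K-\widetilde{\mathfrak K})*1\|_{L^1(0,T)}, \tag{3.11}$$
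*where $C'$ depends only on structural constants, $T$, and a bound for $\psi$ and $\phi$ in $\mathcal Y$.*

*Proof.* The difference $w=\psi-\phi$ has zero initial data and satisfies
$$\mathcal L_\psi w=f-2(k_1\phi_{tt}+c^2k_2\Delta\phi)w_t-2\ell\,\nabla\phi_t\cdot\nabla w,\qquad f=(\mathfrak K-\widetilde{\mathfrak K})*\Delta\phi_t .$$
Hence $|(\mathcal L_\psi w,w_t)|\lesssim h_\phi E[w]+\|f\|\,\|w_t\|$, and Lemma 3.1 gives
$$E[w](t)\lesssim\int_0^t(h_\psi+h_\phi)E[w]\,ds+\|f\|_{L^1_TL^2}\|w\|_{\mathrm E}.$$
Since $h_\psi+h_\phi\in L^1(0,T)$, Grönwall's inequality yields $\|w\|_{\mathrm E}\le C''\|f\|_{L^1_TL^2}$, where $C''$ has the stated dependence.

Put $g=(\mathfrak K-\widetilde{\mathfrak K})*1$. From $\phi_t=\psi_1+1*\phi_{tt}$ we get $f=g\,\Delta\psi_1+g*\Delta\phi_{tt}$. Therefore
$$\|f\|_{L^1_TL^2}\le\|g\|_{L^1(0,T)}\big(\|\Delta\psi_1\|+\|\Delta\phi_{tt}\|_{L^1_TL^2}\big),$$
which proves (3.11). ∎

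We can now state the results under the hypotheses on the data used in [4].

**Corollary 3.4.** *Let $\ell=0$ on $\partial\Omega$ and $r>0$. There are $r_0,T>0$, independent of the kernel, with the following property. If $\psi_0,\psi_1\in V^4$ satisfy*
$$\|\psi_0\|_4+\|\psi_1\|_4\le r,\qquad\|\psi_1\|\le r_0,$$
*then the conclusions of Theorem 3.2 hold on $(0,T)$ for every admissible kernel. Estimate (3.11) holds for any two such kernels, with $C'$ independent of both.*

*In particular, if $\mathfrak K$ is admissible, the solutions with kernels $\varepsilon\mathfrak K$ converge to the inviscid solution at the rate $O(\varepsilon)$ in $\|\cdot\|_{\mathrm E}$.*

*Proof.* We have $D\le(1+C_1)r$. Hölder's inequality on the eigenfunction expansion gives
$$\|\psi_1\|_3\le\|\psi_1\|^{1/4}\|\psi_1\|_4^{3/4}\le r_0^{1/4}r^{3/4},$$
which is at most $\delta$ for small $r_0$. Now apply Theorems 3.2 and 3.3. For the last assertion, note that $\varepsilon\mathfrak K$ is admissible with the same constants for all $\varepsilon\in[0,1]$. ∎

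## 4. The obstruction at the boundary

In this section $\Omega$ is a bounded domain with outer normal $\nu$, and the kernel need only satisfy (A1).

**Proposition 4.1.** *Let $\psi_0,\psi_1\in V^4$. If (2.1) has a solution in $W^{2,\infty}(0,T;V^2)$ for some $T>0$, then*
$$\ell\,\partial_\nu\psi_0\,\partial_\nu\psi_1=0\quad\text{on }\partial\Omega. \tag{4.1}$$
*Consequently, if $\ell\not\equiv0$ on $\partial\Omega$, there is no such solution for $\psi_0=\psi_1=\sigma e_1$, where $e_1$ is the first eigenfunction and $\sigma\ne0$ is arbitrary.*

*Proof.* Since $\psi\in C^1([0,T];V^2)$, the function
$$\Phi=c^2\mathfrak n\Delta\psi+\mathfrak K*\Delta\psi_t-2\ell\,\nabla\psi\cdot\nabla\psi_t$$
belongs to $C([0,T];L^2)$. By the equation, $\Phi=\mathfrak m\psi_{tt}$ almost everywhere, so $\Phi\in L^\infty(0,T;V^2)$. Choose $t_i\searrow0$ such that $\|\Phi(t_i)\|_2\le\|\Phi\|_{L^\infty_TV^2}$. Weak compactness gives
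$$\Phi(0)\in V^2,\qquad\|\Phi(0)\|_2\le\|\mathfrak m\psi_{tt}\|_{L^\infty_TV^2}. \tag{4.2}$$
On the other hand,
$$\Phi(0)=c^2(1-2k_2\psi_1)\Delta\psi_0+a\Delta\psi_1-2\ell\,\nabla\psi_0\cdot\nabla\psi_1 .$$
The first two terms vanish on $\partial\Omega$, so the third does too. The gradients of $\psi_0$ and $\psi_1$ are normal to the boundary, and (4.1) follows.

The eigenfunction $e_1$ lies in $V^4\subset C^2(\overline\Omega)$ and can be taken positive in $\Omega$. Hopf's lemma gives $\partial_\nu e_1<0$ on all of $\partial\Omega$; see [2, §§6.4–6.5]. Hence (4.1) fails for $\psi_0=\psi_1=\sigma e_1$ wherever $\ell\ne0$. ∎

The error in [4] occurs in the proof of its Proposition 3.1, and again in the Blackstock case. There the time-differentiated Galerkin equation is used to conclude that its right-hand side $F$ vanishes on $\partial\Omega$. That equation constrains only the projection $PF$. In the notation of that proof, the trace of $F$ itself is $-2\ell\,\partial_t(\partial_\nu\phi\,\partial_\nu p)$. The hypothesis $\ell|_{\partial\Omega}=0$ makes this step valid.

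**Remark 4.2.** For $\mathfrak K=\varepsilon\delta_0$, the estimates in [4] omit the last term of $D$. This term is needed even when $\ell\equiv0$. Take $\psi_0=0$ and $\psi_1=\sigma(1+\lambda_j)^{-2}e_j$ with $\sigma>0$. Then $\|\psi_1\|_4=\sigma$, while $\|\psi_1\|_3\to0$ as $j\to\infty$. For the solution from Theorem 3.2, (4.2) gives
$$\|\psi\|_{\mathcal X}\gtrsim\varepsilon\|\Delta\psi_1\|_2\longrightarrow\varepsilon\sigma .$$
So $\|\psi\|_{\mathcal X}$ cannot be bounded by a multiple of $\|\psi_0\|_4+\|\psi_1\|_3$.

## Discussion

Corollary 3.4 and Proposition 4.1 decide the existence statement of [4] for its class of data: it holds if and only if $\ell$ vanishes on the boundary. The positive part comes from applying Lemma 3.1 once to $\Lambda\psi_t$ and once to the difference of two solutions. The single condition (3.5) keeps the coefficients nondegenerate and makes every nonlinear error small.

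We do not prove an existence theorem for the Dirichlet problem with constant $\ell\neq0$. At this regularity, such a theorem would have to restrict the data by nonlinear compatibility conditions. In the data class of [4], these include (4.1). Once uniform bounds in $\mathcal Y$ and nondegeneracy are available for that problem, Theorem 3.3 gives its limiting behavior without change.
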